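\documentclass{conm-p-l}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\sg}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\ra}{\rightarrow}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[The paradox of enrichment]{Monotonicity and the exact rate in the paradox of enrichment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 92, 34; Secondary 37}

\begin{abstract}
Raising the carrying capacity of the prey is expected to push a predator-prey cycle toward extinction. We prove
four precise versions of this: 1. for logistic prey and any concave or Holling type III predation, the prey minimum
on the outermost cycle is strictly decreasing, 2. in the Rosenzweig-MacArthur model the cycles are strictly nested
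and obey explicit exponential bounds from the Hopf point on, 3. for saturating predation with positive initial slope,
the exact exponential rate is given by the first zero of a Bessel function, 4. for strictly concave saturating
predation, all cycles at all carrying capacities form a single arc.
\end{abstract}

\maketitle

\section{Introduction}

M. Rosenzweig \cite{Ros71} found that enriching the prey can destabilize a predator-prey steady state. Y. C. Li
\cite{Li13} counts this paradox among the major open problems of nonlinear dynamics. Following Z. C. Feng and
Y. C. Li \cite{FL11}, he points out that in the Rosenzweig-MacArthur model the carrying capacity $b$ and the
half-saturation $h$ act only through the number $H=h/b$, and he attributes the paradox to that specific model. The
danger of extinction comes from a global assertion, namely that the limit cycle moves steadily toward the predator
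axis as $b$ grows. This assertion is stated in \cite{Li13} and observed numerically in \cite{FL11}. It is proved in
neither.

Much is known about the cycle at a fixed $b$. It is unique (K.-S. Cheng \cite{Che81}, Y. Kuang and H. I. Freedman
\cite{KF88}), and it is a relaxation oscillation in certain limits (S.-B. Hsu and J. Shi \cite{HS09}). The best
estimates of its size that we know are those of N. Lundstr\"om and G. S\"oderbacka \cite{LS17} \cite{LS23}. They bound
the extreme populations from both sides when $h/b$ and $\la/b$ are small (for instance at most $1/20$), where $\la$ is the
steady prey density. These bounds show that the minima are exponentially small in $b$. They do not determine the
rate, and they do not compare two nearby values of $b$. For other predation terms the cycle need not be unique:
terms of almost the same shape respond differently to enrichment (G. Fussmann and B. Blasius \cite{FB05}), and
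subcritical Hopf bifurcations and folds of cycles occur (G. Seo and G. Wolkowicz \cite{SW18}).

Here we prove the monotonicity for a large class of models, with no smallness or uniqueness assumption
(Theorem \ref{mono}). For the Rosenzweig-MacArthur model we also show that the cycles are nested, with bounds valid at
all parameter values beyond the Hopf point (Theorem \ref{nest}). We then find the exact rate (Theorem \ref{rate}). In
the case studied in \cite{LS17}, the scaled predator maximum was placed between $1$ and $1.6$; its limit is
$j_0^2/4 \approx 1.446$, where $j_0$ is the first zero of the Bessel function $J_0$. Finally we describe the whole
bifurcation diagram (Theorem \ref{arc}). The results concern models, and make no claim about real ecosystems.

Several of the tools are borrowed. The comparison of cycles is that of G. Duff's rotated vector fields \cite{Duf53}.
The Li\'enard form of a predator-prey model goes back to \cite{KF88}, and the use of an energy as a coordinate is
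classical for Li\'enard equations \cite{ZDHD92}. The passage along the predator axis is handled by a Lotka-Volterra
integral, as in \cite{HS09} \cite{LS23}. Solving a Riccati equation by Bessel functions is also classical
\cite{Wat44}. To our knowledge, the sign identities (\ref{key}) and (\ref{square}), and the four theorems, are new.

\section{The predator-prey models}

We work with
\begin{eqnarray}
& & U' = g(U,b) - \phi(U) V , \label{m1} \\
& & V' = q(U) V , \qquad q = \ka \phi - \mu , \label{m2}
\end{eqnarray}
in the open quadrant, where $U$ and $V$ are the densities of prey and predator, $g$ is the growth of the prey,
$\phi$ is the predation term, $\ka>0$ is the conversion efficiency, and $\mu>0$ is the predator's death rate. The
standing assumption is as follows.
\begin{itemize}
\item[(A1)] $\phi$ is $C^1$ on $[0,\infty)$, $\phi(0)=0$, and $\phi>0$ for $U>0$. There is a $\la>0$ with
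$(U-\la)q(U)>0$ for $U \neq \la$. The function $g$ is $C^1$ for $U \geq 0$, $b>\la$, and satisfies $g(0,b)=0$,
$(b-U)g>0$ for $U \neq 0,b$, and $g_U(0,b)>0>g_U(b,b)$.
\end{itemize}
We always take $b>\la$. The prey nullcline is $V=F(U,b)$, and the only positive steady state is $(\la,V_*)$, where
\[
F = g/\phi , \qquad V_* = V_*(b) = F(\la,b).
\]
A cycle means a nonconstant periodic orbit. We write
\[
\E_c(x) = x-c-c\ln \frac{x}{c}, \qquad G(U) = \int_\la^U \frac{q(s)}{\phi(s)}\, ds .
\]
Both functions are nonnegative. Four standard facts will be used.
\begin{enumerate}
\item Every forward orbit stays in a compact subset of the open quadrant. Indeed, $U \leq \max\{U(0),b\}$ and
$(\ka U+V)' \leq C-\mu(\ka U+V)$, so the orbit is bounded. If its limit set met an axis, it would contain one of the
saddles $(0,0)$, $(b,0)$, whose stable manifolds lie in the axes. By the Butler-McGehee lemma \cite{FW84}, a compact
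limit set which properly contains a hyperbolic saddle contains another point of its stable manifold. Applying this at
$(b,0)$ and then at $(0,0)$ puts an unbounded orbit in the limit set, which is impossible.
\item Where $U'=0$ we have $U''=-\phi qV$. So on a nonconstant orbit the zeros of $U'$ are simple. They are minima of
$U$ in $U<\la$ and maxima in $U>\la$. A cycle lies in $U<b$ and runs once counterclockwise around the steady state.
It has one prey minimum $U_{\min}$ and one prey maximum $U_{\max}$, and it attains $V_{\min}$ and $V_{\max}$ on $U=\la$.
\item If there is a cycle, then there is an outermost one, denoted by $\Ga(b)$. In fact an orbit starting in
$U \geq b$ lies outside every cycle, and by the Poincar\'e-Bendixson theorem its limit set is such a cycle. Thus
$\Ga(b)$ is the state reached when predators invade a prey at carrying capacity.
\item Let $z(t,p)$ be a $C^1$ family of solutions of a planar $C^1$ system $z'=X(z,p)$, and let $\wedge$ denote the
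determinant of two vectors. The variational equation gives
\begin{equation}
\xi' = (\operatorname{div} X)\, \xi + \pa_p X \wedge X , \qquad \xi = \pa_p z \wedge X . \label{var}
\end{equation}
On a counterclockwise cycle, $\xi>0$ means an outward displacement. The nontrivial Floquet multiplier of a cycle is
$m=\exp \oint \operatorname{div} X\, dt$.
\end{enumerate}

\section{The monotonicity under enrichment}

Enrichment increases $U'$ everywhere. It pushes the right half of a cycle outward, but it pushes the left half inward,
and the prey minimum lies on the left half. We shall remove this conflict by changing the predator coordinate. The
assumption needed is the following.
\begin{itemize}
\item[(A2)] For $U>0$, $g_b>0$ and $g_b/\phi$ is nondecreasing in $U$. For $0<U<b$, $g_b/g$ is strictly increasing in $U$.
\end{itemize}
For logistic growth $g=\al U(1-U/b)$, (A2) says only that $U^2/\phi$ is nondecreasing. This holds for every concave
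$\phi$, such as the Holling type II, Ivlev, hyperbolic tangent and arctangent terms. It also holds for the Holling
type III term $\ga U^2/(U^2+h^2)$. When $\phi$ is concave, one may also take $g=\al U(1-(U/b)^s)$ with $s>0$, or
$g=\al U(b-U)$.

\begin{theorem}[The Monotonicity] \label{mono}
Assume (A1) and (A2).
\begin{enumerate}
\item Let $\Ga_1$ be any cycle at $b_1$, and let $b_2>b_1$. Then there is a cycle at $b_2$, and each of
\[
\la-U_{\min}, \quad U_{\max}-\la, \quad V_*-V_{\min}, \quad V_{\max}-V_*
\]
is strictly larger on $\Ga(b_2)$ than on $\Ga_1$. In particular, along $\Ga(b)$, $U_{\min}$ strictly decreases with
$b$, while $U_{\max}$ and $V_{\max}$ strictly increase.
\item Let $\Sigma \subset (0,\la)$ be the set of the prey minima of all cycles at all $b$. Each $\sg \in \Sigma$
belongs to exactly one cycle, at exactly one carrying capacity $b=B(\sg)$. The set $\Sigma$ is open, $B$ is $C^1$, and
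$B'(\sg)$ has the sign of $m-1$, where $m$ is the multiplier of that cycle.
\end{enumerate}
\end{theorem}

\begin{proof}
{\it Step 1: the coordinate.} Put
\[
\theta = \operatorname{sgn}(V-V_*)\sqrt{2\E_{V_*}(V)}, \qquad n = \frac{V-V_*}{\theta}.
\]
The minimum of $\E_{V_*}$ is nondegenerate. So $V \mapsto \theta$ is an increasing diffeomorphism of $(0,\infty)$ onto
$\mathbb{R}$, and $n$ is a smooth positive function of $(\theta,V_*)$. From $\theta\theta'=(V-V_*)q$ we get
$\theta'=nq$. Also $U'=\phi\,(F-V_*-n\theta)$. After division by $n$, which changes neither orbits nor multipliers, the
vector field in the $(U,\theta)$ half plane is
\begin{equation}
X_b = \big( \phi\,(\rho-\theta),\ q \big), \qquad \rho(U,\theta,b) = \frac{F-V_*}{n}. \label{Xb}
\end{equation}
The steady state is now $(\la,0)$ for every $b$.

{\it Step 2: the sign.} Let $s=V/V_*$. Differentiating $\E_{V_*}(V)=\theta^2/2$ at fixed $\theta$ gives
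$\pa V/\pa V_* = s\ln s/(s-1)$. Hence
\begin{equation}
\frac{\pa \ln n}{\pa V_*} = \frac{\chi}{V_*}, \qquad \chi = \frac{s\ln s-s+1}{(s-1)^2}, \label{chi}
\end{equation}
with $\chi=1/2$ at $s=1$. Since $1-1/s<\ln s<s-1$ for $s \neq 1$, we have $0<\chi<1$. Write
$V_*'=F_b(\la,b)>0$. At fixed $(U,\theta)$,
\begin{eqnarray}
n\rho_b &=& F_b-V_*'-\chi \frac{V_*'}{V_*}(F-V_*) \nonumber \\
&=& (1-\chi)\big[ F_b-V_*' \big] + \chi \Big[ F_b-\frac{V_*'}{V_*}F \Big]. \label{key}
\end{eqnarray}
Both brackets vanish at $U=\la$. The first is nondecreasing in $U$, because $F_b=g_b/\phi$. For $U<b$ the second equals
\[
F(U,b) \left( \frac{g_b}{g}(U,b)-\frac{g_b}{g}(\la,b) \right),
\]
which has the sign of $U-\la$. For $U \geq b$ it is positive, because $F \leq 0<F_b$. Therefore
\begin{equation}
\pa_b X_b \wedge X_b = q\,\phi\,\rho_b > 0 \quad \text{whenever } U \neq \la . \label{rot}
\end{equation}

{\it Step 3: the comparison.} Regard each cycle as a curve in the $(U,\theta)$ half plane, using its own value of
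$b$. Let $\Omega$ be the open exterior of $\Ga_1$. Integrating (\ref{rot}) in $b$, we get
\[
X_{b_2} \wedge X_{b_1} = q\,\phi\,\big(\rho|_{b_2}-\rho|_{b_1}\big) > 0 \quad (U \neq \la).
\]
So $X_{b_2}$ points strictly outward on $\Ga_1$, except at the two points on $U=\la$, where it is tangent. A $C^1$
field which nowhere points out of a closed region with $C^1$ boundary leaves that region forward invariant (Nagumo's
theorem, see \cite{Bre70}). Thus $\overline{\Omega}$ is forward invariant under $X_{b_2}$. So is $\Omega$, since the flow maps
are open. If an orbit of $X_{b_2}$ were on $\Ga_1$ at two different times, it would therefore stay on $\Ga_1$ in
between. That forces $U \equiv \la$, whereas $U'=-\phi\theta \neq 0$ at the two exceptional points. Hence no cycle at
$b_2$ meets $\Ga_1$. All cycles surround $(\la,0)$, so any two of them, at equal or different values of $b$, are
strictly nested in this half plane.

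An orbit of $X_{b_2}$ starting in $U>b_2$ stays in $\Omega$. Its limit set is compact and misses the steady state, so
it is a cycle, namely $\Ga(b_2)$. This cycle strictly encloses $\Ga_1$. Consequently its ranges of $U$ and of $\theta$
are strictly larger at both ends. On each side of $\theta=0$, the quantity $|V-V_*|=n|\theta|$ increases with $|\theta|$, and by
(\ref{chi}) also with $V_*$. Since $V_*$ increases with $b$, part (1) follows. Strict nesting also shows that $\sg$
determines the cycle and $b$.

{\it Step 4: the branch.} Start an orbit at the point of the prey nullcline with $U=\sg<\la$, and let $R(\sg,b)$ be
the next local minimum of $U$. The zeros of $U'$ are simple, so $R$ is $C^1$ on an open domain. The orbit is a cycle
exactly when $R(\sg,b)=\sg$. Apply (\ref{var}) to (\ref{Xb}) along such a cycle, of period $T$. At both ends $X_b=(0,q(\sg))$, so
$\xi=q(\sg)\,\pa_pU$ there, and the variation of the return time does not affect $R$ to first order. The choices $p=\sg$ and $p=b$ give
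\[
R_\sg = m, \qquad
q(\sg)R_b = \int_0^T \exp\Big(\int_t^T \operatorname{div} X_b\Big)\, q\,\phi\,\rho_b \, dt > 0 .
\]
Since $q(\sg)<0$, we have $R_b<0$. By the implicit function theorem, $\Sigma$ is open, $B$ is $C^1$, and
$B'=(1-m)/R_b$.
\end{proof}

Thus, once oscillation is possible, further enrichment never removes it. The prey minimum falls along every
hyperbolic stable branch and rises along every hyperbolic unstable branch. Folds are allowed, but a closed loop of
cycles in the bifurcation diagram is not.

\section{The nested cycles of the Rosenzweig-MacArthur model}

Theorem \ref{mono} does not decide whether $V_{\min}$ decreases, because $V_*$ rises with $b$. We settle this for the
model of \cite{Li13},
\begin{equation}
g = \al U\Big(1-\frac{U}{b}\Big), \qquad \phi = \frac{\ga U}{U+h}, \qquad \om = \ka\ga-\mu > 0 . \label{RM}
\end{equation}
Here $\la=\mu h/\om$, $q=\om(U-\la)/(U+h)$, and $F=\frac{\al}{\ga}(U+h)(1-U/b)$. The Hopf point is $b_H=h+2\la$, and for each
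$b>b_H$ there is exactly one cycle \cite{Che81} \cite{KF88}. Define
\[
a(b) = \frac{b-\la+\sqrt{(b-\la)^2-(\la+h)^2}}{2b}, \qquad I(b) = \int_{b_H}^b a(s)\, ds .
\]
Since $a>1/4$ and $a=1-\la/b+O(b^{-2})$, we have $I(b)>(b-b_H)/4$, and $I(b)=b-\la\ln b+O(1)$ as $b \ra \infty$.

\begin{theorem}[The Nesting] \label{nest}
In the model (\ref{RM}), if $b_2>b_1>b_H$, then $\Ga(b_2)$ strictly encloses $\Ga(b_1)$ in the original $(U,V)$ plane.
In particular, both $U_{\min}$ and $V_{\min}$ strictly decrease with $b$. For every $b>b_H$,
\begin{eqnarray}
& & \E_\la(U_{\min}) > I(b), \qquad \E_\la(U_{\max}) > I(b), \label{b1} \\
& & U_{\min} < \la \exp\Big(-\frac{I(b)}{\la}\Big), \qquad
V_{\min} < V_*(b_H) \exp\Big(-\frac{\om I(b)}{\al(\la+h)}\Big). \label{b2}
\end{eqnarray}
\end{theorem}

\begin{proof}
By uniqueness and Theorem \ref{mono}, $B$ is a continuous strictly decreasing bijection from the open set
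$\{\sg \in \Sigma : B(\sg)>b_H\}$ onto $(b_H,\infty)$. The components of that set have disjoint open images, so the set
is an interval. Parametrize the cycles by $p=-\sg$, starting each at its prey minimum, and put $\be=db/dp \geq 0$.

In the coordinates $x=\int_\la^U ds/\phi(s)$, $y=\ln V$, the vector field is $X=(F-V,\,q)$, with divergence $\phi F_U$.
So (\ref{var}) reads
\[
\xi' = \phi F_U\, \xi + \be\, qF_b .
\]
The function $\xi$ has the period $T$ of the cycle, since a change of period adds only a multiple of $X$ to $\pa_p z$.
Let $K=\om a/\ga$ and $c=ab$. Direct substitution gives
\begin{equation}
S := qF_b+K\phi F_U = \frac{\al\om U}{\ga b^2(U+h)} \big[ (U-\la)(U+h)+c\,(b-h-2U) \big]. \label{square}
\end{equation}
The bracket is a monic quadratic in $U$ with discriminant $4c^2-4c(b-\la)+(\la+h)^2$. This is zero by the choice of
$a$. So the bracket is a perfect square, and $S>0$ except for at most one value of $U$. Moreover,
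\[
(\xi-\be K)' = \phi F_U\,(\xi-\be K) + \be S .
\]
If $\be>0$, then $m<1$ by Theorem \ref{mono}, and periodicity gives
\[
\xi(t)-\be K = \frac{\be}{1-m} \int_{t-T}^t \exp\Big(\int_s^t \phi F_U\Big) S \, ds > 0 .
\]
If $\be=0$, then $\xi$ solves a homogeneous equation with $\xi(0)=-q(\sg)/\phi(\sg)>0$. In both cases
\begin{equation}
\xi > \be K \geq 0 \quad \text{on the whole cycle}. \label{out}
\end{equation}
Every point of the cycle thus moves outward with positive normal speed as $p$ increases. This proves the nesting.

At either extreme $U_e$ of the prey, $X=(0,q)$. Since $q/\phi=\frac{\om}{\ga}\E_\la'$, we have
$\xi=\frac{\om}{\ga}\frac{d}{dp}\E_\la(U_e)$ there. By (\ref{out}), $\E_\la(U_e)-I(b)$ is strictly increasing in $p$.
Its limit as $b \ra b_H$ is nonnegative, and (\ref{b1}) follows. The first bound in (\ref{b2}) follows from
$\E_\la(U)<\la\ln(\la/U)$ for $U<\la$.

At the predator minimum, $X=(V_*-V_{\min},\,0)$ and $0<V_*-V_{\min}<\al(\la+h)/\ga$. Hence
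\[
-\frac{d}{dp}\ln V_{\min} = \frac{\xi}{V_*-V_{\min}} > \frac{\om}{\al(\la+h)}\, \frac{d}{dp} I(b).
\]
Integrating, and using $V_{\min}<V_*$ as $b \ra b_H$, we obtain the second bound in (\ref{b2}).
\end{proof}

Since $U_{\max}<b$, we also have $\E_\la(U_{\max})<I(b)+O(1)$. So the second bound in (\ref{b1}) is sharp up to a
bounded term.

\section{The exact rate of the paradox}

We next ask how fast the minima tend to zero. Assumption (A2) is not needed here. Let the growth be logistic,
$g=\al U(1-U/b)$, and let $\phi$ satisfy (A1) together with
\begin{equation}
\phi'(0)>0, \qquad \lim_{U \ra \infty}\phi(U)=\ga<\infty, \qquad \om=\ka\ga-\mu>0 . \label{sat}
\end{equation}
Put $h=\ga/\phi'(0)$, which agrees with (\ref{RM}). The relevant dimensionless numbers are
\[
H = \frac{h}{b}, \qquad \nu = \frac{\al}{\om}, \qquad \Phi = \Big(\frac{j_{\nu-1}}{2\nu}\Big)^2,
\]
where $j_{\nu-1}$ is the first positive zero of the Bessel function $J_{\nu-1}$.

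\begin{theorem}[The Rate] \label{rate}
Under these assumptions there is a cycle for all large $b$. As $b \ra \infty$, the extremes and the period $T$ of
$\Ga(b)$ satisfy
\begin{eqnarray}
& & \frac{U_{\max}}{b} \ra 1, \qquad \frac{\ga V_{\max}}{\al b} \ra \Phi, \qquad
HT \ra \Big(\frac{1}{\mu}+\frac{1}{\om}\Big)\Phi, \label{r1} \\
& & H\ln U_{\min} \ra -\frac{\al}{\mu}\,\Phi, \qquad H\ln V_{\min} \ra -\Phi . \label{r2}
\end{eqnarray}
The same limits hold along any sequence of cycles with $b \ra \infty$ and $U_{\max}/b \ra 1$.
\end{theorem}

\begin{proof}
We follow for one turn the solution starting at $(U_b,F(U_b,b))$, where $U_b<b$ and $U_b/b \ra 1$. It is not assumed
to be periodic. Throughout, $b$ is large and constants do not depend on $b$.

{\it Step 1: the rise of the predator.} In the variables $u=U/b$, $v=\ga V/(\al b)$, $\tau=\al t$,
\[
\dot u = u(1-u)-\frac{\phi(bu)}{\ga}\,v, \qquad \dot v = \frac{q(bu)}{\al}\,v .
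\]
For each $\delta>0$ the coefficients converge uniformly on $u \geq \delta$ to those of
\begin{equation}
\dot u = u(1-u)-v, \qquad \dot v = v/\nu . \label{ric}
\end{equation}
The initial points tend to $(1,0)$. As long as $U>\la$, $u$ decreases and $v$ increases. While $u \geq 1/2$, the
inequality $\dot u \leq 0$ gives $1-u \leq 4v$. So $u \geq 3/4$ until $v$ reaches $1/16$. This takes a time tending to
infinity, since $\dot v/v$ is bounded. Move the origin of $\tau$ to that moment.

By the Arzel\`a-Ascoli theorem, every subsequence has a further subsequence converging locally uniformly on
$(-\infty,0]$ to a solution of (\ref{ric}) with $v=e^{\tau/\nu}/16$ and $u(-\infty)=1$. There is at most one such
solution. Indeed, the difference $d=u_1-u_2$ of two of them satisfies $\dot d=(1-u_1-u_2)d$, so it is unbounded
as $\tau \ra -\infty$ unless it vanishes. The solution is
\begin{equation}
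u = \frac{zJ_{\nu-1}(z)}{2\nu J_\nu(z)}, \qquad z = 2\nu\sqrt{v}. \label{bes}
\end{equation}
To check this, let $Y=zJ_{\nu-1}/J_\nu$. The recurrences $zJ_{\nu-1}'=(\nu-1)J_{\nu-1}-zJ_\nu$ and
$zJ_\nu'=zJ_{\nu-1}-\nu J_\nu$ give $z\,dY/dz=2\nu Y-Y^2-z^2$. Since $\dot z=z/(2\nu)$, this is (\ref{ric}). Also
$Y \ra 2\nu$ as $z \ra 0$. Because $j_{\nu-1}<j_\nu$ \cite[\S 15.22]{Wat44}, the function (\ref{bes}) is finite and
positive for $v<\Phi$, and vanishes at $v=\Phi$.

By Gronwall's inequality, the convergence extends to any compact time interval on which (\ref{bes}) is positive. Given
a small $\delta>0$, the solution therefore reaches a point with $\la/b<u<\delta$ and $|v-\Phi|<\delta$. From there
until $U=\la$ we have $\phi \geq \mu/\ka$, and hence
\begin{equation}
\dot u \leq -\frac{\mu}{2\ka\ga}\,v, \qquad 0 \leq \dot v \leq Cv . \label{fall}
\end{equation}
So $U$ reaches $\la$, and $v$ gains only $O(\delta)$ on the way. As $\delta$ is arbitrary, the value $M$ of $V$ at this
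crossing satisfies
\begin{equation}
M \sim \frac{\al b}{\ga}\,\Phi = \frac{F_0\Phi}{H}, \qquad F_0 = \frac{\al}{\phi'(0)} . \label{M}
\end{equation}

{\it Step 2: the crash.} For $0<U \leq \la$ we have $c_0 \leq F \leq C_0$ with positive constants, and $F \ra F_0$ as
$U \ra 0$, uniformly in $b$. While $U<\la$, $V$ decreases and $\frac{d}{dt}G(U)=(F-V)V'/V$. With $V$ as the variable along the
orbit,
\begin{equation}
G(U) = M-V-\int_V^M F\,\frac{d\tilde V}{\tilde V} \ \geq\ M-V-C_0\ln\frac{M}{V}. \label{lv}
\end{equation}
The last expression is concave in $V$, zero at $V=M$, and positive at $V=c_0/2$. So $U$ stays below $\la$ until $V$
has fallen to $c_0/2$. This happens in finite time, since $U$ cannot approach $\la$ again before then. The passage
through $U<\la$ thus has three parts.
\begin{enumerate}
\item While $V \geq 2C_0$, we have $U' \leq -C_0\phi(U)$.
\item While $c_0/2 \leq V \leq 2C_0$, (\ref{lv}) gives $G(U)=M+O(\ln M)$, so $U \ra 0$ uniformly as $b \ra \infty$.
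\item Once $V \leq c_0/2$, we have $U' \geq c_0\phi(U)/2$, so $U$ returns to $\la$.
\end{enumerate}
The prey minimum lies in the second part. Since $G(U) \sim \frac{\mu}{\phi'(0)}\ln\frac{1}{U}$ as $U \ra 0$, (\ref{M})
gives the first limit in (\ref{r2}).

Let $T_-$ be the duration of the passage, and let $V_{\min} \leq c_0/2$ be the value of $V$ at its end. By (\ref{lv})
and (\ref{m2}),
\[
M-V_{\min} = \int F\,|q|\, dt, \qquad \ln\frac{M}{V_{\min}} = \int |q|\, dt .
\]
The integrands are bounded, so $T_- \ra \infty$. They tend to $F_0\mu$ and $\mu$ as $U \ra 0$. By the three parts above,
the time spent in $\delta \leq U \leq \la$ is bounded for each fixed $\delta>0$. Therefore
\begin{equation}
\ln\frac{M}{V_{\min}} \sim \mu T_- \sim \frac{M}{F_0} \sim \frac{\Phi}{H}. \label{Tm}
\end{equation}
Since $\ln M=O(\ln b)$, this gives the second limit in (\ref{r2}).

{\it Step 3: the recovery.} Now $V_{\min} \leq e^{-cb}$ for some $c>0$. As $q$ is bounded, $V \leq e^{-cb/2}$ during
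the next $\sqrt{b}$ units of time. On $\la \leq U \leq b-\la$ we have $g \geq \al\la/2$, so $U' \geq g/2$ there during
that time. Hence $U$ passes any fixed level $L$ in bounded time, and passes $b-\la$ in time $O(\ln b)$. It then reaches a
local maximum, since otherwise $V$ would grow without bound. This maximum exceeds $b-\la$.

{\it Step 4: the cycles.} Take $U_b=b-\la$. By Steps 1--3 the orbit goes once around the steady state and returns to the
transversal $\{V=F(U,b),\ \la<U<b\}$ at a larger value of $U$. So it spirals outward, and by the Poincar\'e-Bendixson
theorem it tends to a cycle with $U_{\max}>b-\la$. Thus $\Ga(b)$ exists and has $U_{\max}/b \ra 1$.

For any sequence of cycles with $U_{\max}/b \ra 1$, Steps 1--3 apply with $U_b=U_{\max}$. They give all the limits
except that of the period. Let $T_+$ be the time spent in $U>\la$. Over this part, $\int q\,dt=\ln(M/V_{\min})$. By
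(\ref{fall}) and Step 3, the time spent in $\la \leq U \leq L$ is bounded for each fixed $L$. Also $q \ra \om$ as
$U \ra \infty$. So (\ref{Tm}) gives $\om T_+ \sim \Phi/H$, and $T=T_-+T_+$ has the stated limit.
\end{proof}

With the numbers $r=\mu/(\ka\ga)$ and $k=\ka\ga/\al$ of \cite{Li13}, the law for the prey is
\[
\ln U_{\min} \sim -\frac{k(1-r)^2\, j_{\nu-1}^2}{4r}\cdot\frac{1}{H}, \qquad \nu=\frac{1}{k(1-r)} .
\]
We draw three consequences.
\begin{enumerate}
\item The rate sees $\phi$ only through its initial slope and its saturation level. For $\nu=1$, the case of
\cite{LS17}, $\Phi=j_0^2/4$. For $\nu=1/2$, $\Phi=\pi^2/4$.
\item In the model (\ref{RM}) the law reads $\ln U_{\min} \sim -\frac{j_{\nu-1}^2}{4\nu}\,\frac{b}{\la}$. Rayleigh's
bounds \cite[\S 15.51]{Wat44} give $1<j_{\nu-1}^2/(4\nu)<1+\nu$. Letting $\al \ra 0$, we see that the rate $1/\la$ in
(\ref{b2}) is the best one valid for all $\al$.
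\item It is noted in \cite{Li13} that linear predation removes the paradox. Linearity at low densities is not enough.
Theorem \ref{rate} allows a $\phi$ which is exactly linear far beyond $\la$ and saturates only later. The steady state
is then stable for every $b$, and yet the prey minimum on $\Ga(b)$ tends to zero exponentially.
\end{enumerate}

\section{The bifurcation diagram}

The predation terms compared in \cite{FB05} \cite{SW18} are strictly concave and saturating. Their local bifurcations
differ, but the global diagram has the same form for all of them.

\begin{theorem}[The Single Arc] \label{arc}
Let $g=\al U(1-U/b)$, and let $\phi \in C^1[0,\infty)$ be strictly concave, with $\phi(0)=0$ and (\ref{sat}). Then
$\Sigma=(0,\la)$. That is, every $\sg \in (0,\la)$ is the prey minimum of exactly one cycle, at exactly one carrying
capacity $B(\sg)$. Moreover,
\[
B(\sg) \sim \frac{\mu h}{\al\Phi}\,\ln\frac{1}{\sg} \quad \text{as } \sg \ra 0 .
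\]
\end{theorem}

\begin{proof}
Here $\phi'>0$, and (A1) and (A2) hold. Let $\psi=U/\phi$. By strict concavity, $\psi'>0$ for $U>0$. The difference
quotient $D(U)=(\psi(U)-\psi(\la))/(U-\la)$ is continuous and positive on $[0,\infty)$, and tends to $1/\ga$ at infinity. So it
lies between two positive constants. Along solutions,
\[
\frac{d}{dt}\big[G(U)+\E_{V_*}(V)\big] = q\,(F-V_*) = \frac{\al}{b}\,(U-\la)\,q\,N,
\]
where
\[
N = D(U)(b-\la)-\psi(U) = D(U)(b-U)-\psi(\la).
\]
Thus $N$ must vanish somewhere on every cycle. For $b$ close to $\la$, the first form gives $N<0$, since
$\psi \geq 1/\phi'(0)$. So there is no cycle. The second form gives $N>0$ for $U<b-C$, with $C$ independent of $b$. So every
cycle has $U_{\max} \geq b-C$, and Theorem \ref{rate} applies to every sequence of cycles with $b \ra \infty$. For large
$b$ we also have $F_U(\la,b)>0$, so the steady state is a source.

Fix $\sg \in (0,\la)$, and let $R(\sg,b)$ be as in the proof of Theorem \ref{mono}. Let $P_{\rm out}$ be the set of
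$b>\la$ with $R<\sg$. Let $P_{\rm in}$ be the set of $b>\la$ for which $R>\sg$ or $R$ is undefined.

Both sets are nonempty. If $R \leq \sg$, the orbit is closed or spirals outward, so a cycle exists. Hence values of $b$
close to $\la$ belong to $P_{\rm in}$. For large $b$ the orbit cannot approach the source, so it tends to a cycle. The
prey minimum of that cycle is below $\sg$ by Theorem \ref{rate}. The successive minima of $U$ are monotone, being
successive crossings of a transversal. Hence large values of $b$ belong to $P_{\rm out}$.

Both sets are open. This is clear at points where $R$ is defined. If $R$ is undefined, then $U$ is eventually
monotone, and the orbit tends to the steady state without winding. The eigenvalues there have the positive product
$\mu\phi'(\la)V_*$. They are real, since the orbit does not wind, and so they are negative. Thus a small neighborhood
of the steady state, contained in $U>\sg$, is forward invariant for all nearby $b$. The nearby orbits enter it before
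their next minimum, because the zeros of $U'$ are simple. So nearby values of $b$ belong to $P_{\rm in}$.

Since $(\la,\infty)$ is connected, some $b$ belongs to neither set. Then $R(\sg,b)=\sg$, and $\sg \in \Sigma$.
Uniqueness is part (2) of Theorem \ref{mono}. By part (1), $B(\sg)<b_0$ forces $\sg$ to exceed the prey minimum of
$\Ga(b_0)$. Hence $B(\sg) \ra \infty$ as $\sg \ra 0$, and (\ref{r2}) gives the asymptotic formula.
\end{proof}

If $\sg$ is a small density below which the prey is regarded as lost, the last formula gives, to leading order, the
enrichment at which the loss occurs.

\begin{thebibliography}{99}

\bibitem{Bre70} H. Brezis, On a characterization of flow-invariant sets, {\it Comm. Pure Appl. Math.} {\bf 23} (1970),
261--263.

\bibitem{Che81} K.-S. Cheng, Uniqueness of a limit cycle for a predator-prey system, {\it SIAM J. Math. Anal.} {\bf 12}
(1981), 541--548.

\bibitem{Duf53} G. F. D. Duff, Limit-cycles and rotated vector fields, {\it Ann. of Math.} {\bf 57} (1953), 15--31.

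\bibitem{FL11} Z. C. Feng, Y. C. Li, A resolution of the paradox of enrichment, arXiv:1104.4355.

\bibitem{FW84} H. I. Freedman, P. Waltman, Persistence in models of three interacting predator-prey populations,
{\it Math. Biosci.} {\bf 68} (1984), 213--231.

\bibitem{FB05} G. F. Fussmann, B. Blasius, Community response to enrichment is highly sensitive to model structure,
{\it Biol. Lett.} {\bf 1} (2005), 9--12.

\bibitem{HS09} S.-B. Hsu, J. Shi, Relaxation oscillation profile of limit cycle in predator-prey system,
{\it Discrete Contin. Dyn. Syst. Ser. B} {\bf 11} (2009), 893--911.

\bibitem{KF88} Y. Kuang, H. I. Freedman, Uniqueness of limit cycles in Gause-type models of predator-prey systems,
{\it Math. Biosci.} {\bf 88} (1988), 67--84.

\bibitem{Li13} Y. C. Li, Major open problems in chaos theory and nonlinear dynamics, arXiv:1305.2864.

\bibitem{LS17} N. L. P. Lundstr\"om, G. S\"oderbacka, Estimates of size of cycle in a predator-prey system,
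arXiv:1702.04403.

\bibitem{LS23} N. L. P. Lundstr\"om, G. S\"oderbacka, Estimates of size of cycle in a predator-prey system II,
arXiv:2311.16735.

\bibitem{Ros71} M. L. Rosenzweig, Paradox of enrichment: destabilization of exploitation ecosystems in ecological time,
{\it Science} {\bf 171} (1971), 385--387.

\bibitem{SW18} G. Seo, G. S. K. Wolkowicz, Sensitivity of the dynamics of the general Rosenzweig-MacArthur model to the
mathematical form of the functional response: a bifurcation theory approach, {\it J. Math. Biol.} {\bf 76} (2018),
1873--1906.

\bibitem{Wat44} G. N. Watson, {\it A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press,
1944.

\bibitem{ZDHD92} Z. Zhang, T. Ding, W. Huang, Z. Dong, {\it Qualitative Theory of Differential Equations}, Transl. Math.
Monogr. {\bf 101}, Amer. Math. Soc., 1992.

\end{thebibliography}

\end{document}
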